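\documentclass[a4paper]{amsart}

\usepackage{amssymb, dsfont, enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\colim}{\operatorname{colim}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\gam}{\varGamma}
\newcommand{\Si}{\Sigma}
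\newcommand{\one}{\mathds 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\mcU}{\mathcal U}
\newcommand{\mcV}{\mathcal V}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfU}{\mathsf U}
\newcommand{\Tc}{\mathsf T^{\mathsf c}}

\title{Stratification by inverting central elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Benson, Iyengar, and Krause that classifies the localizing subcategories of a compactly generated triangulated category with an action of a graded commutative noetherian ring. It rests on one sequential homotopy colimit and one application of the ascending chain condition, and it uses no earlier theory of support. The local-global principle, a hypothesis in the original theorem, is shown to hold always. The principal consequences of stratification are recovered as well.
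\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hopkins \cite{Ho} and Neeman \cite{Ne1} described the thick and the localizing subcategories arising from the derived category of a commutative noetherian ring in terms of its prime ideals. Similar descriptions were later found for representations of finite groups \cite{BCR,BIKg}. In \cite{BIK}, Benson, Iyengar, and Krause gave a common framework for such results, drawing on ideas of Hovey, Palmieri, and Strickland \cite{HPS}.

Their setting is a compactly generated triangulated category $\sfT$ on which a graded commutative noetherian ring $R$ acts. Each homogeneous prime $\fp$ determines an exact functor $\gam_\fp$, whose image $\gam_\fp\sfT$ consists of the $\fp$-local and $\fp$-torsion objects. The support $\supp_RX$ of an object is the set of primes with $\gam_\fp X\ne0$. The \emph{local-global principle} is the assertion that, for every $X$, the objects $\gam_\fp X$ together generate the same localizing subcategory as $X$. Assuming this principle, the main theorem of \cite{BIK} classifies the localizing subcategories of $\sfT$; see Theorems 1.1 and 4.2 there. We give a short proof of that theorem, which also removes the assumption.

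\begin{theorem}
\label{thm:main}
Let $\sfT$ be a compactly generated triangulated category with an action of a graded commutative noetherian ring $R$.
\begin{enumerate}[\quad\rm(1)]
\item The map $\sfS\mapsto(\sfS\cap\gam_\fp\sfT)_{\fp\in\Spec R}$ is a bijection from the localizing subcategories of $\sfT$ to the families of localizing subcategories of the $\gam_\fp\sfT$.
\item The local-global principle holds for $\sfT$.
\item Support is a bijection from the localizing subcategories of $\sfT$ to the subsets of $\supp_R\sfT$ if and only if no $\gam_\fp\sfT$ has a nonzero proper localizing subcategory.
\end{enumerate}
\end{theorem}

This combines Theorems~\ref{thm:lg} and \ref{thm:strat}. The proof has two steps. First, any set of elements $r$ of $R$ can be inverted on an object $X$ by attaching objects built from the cones of the maps $r\colon X\to\Si^{|r|}X$; this is Lemma~\ref{lem:invert}. Second, given localizing subcategories $\sfS\subsetneq\sfU$, one picks an object of $\sfU\setminus\sfS$ that is torsion for an ideal $\fp$ as large as possible, and inverts the elements outside $\fp$. The result lies in $\gam_\fp\sfT$ and is still in $\sfU\setminus\sfS$; this is Proposition~\ref{prop:key}. The first step also constructs the functors $\gam_\fp$.

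The treatment in \cite{BIK} depends on the theory of local cohomology and support in \cite{BIKs}, which is built on Brown representability. The local-global principle is verified there when $R$ has finite Krull dimension. That verification computes local cohomology from Koszul objects, splits objects with discrete support, runs an induction on dimension, and uses a second induction to show that $X$ builds $\gam_\fp X$. None of this is needed here. The only inputs to Theorem~\ref{thm:main} are the three elementary facts about triangulated categories listed in Section~\ref{sec:local}.

The idea behind the local-global principle goes back to \cite[Lemma~2.10]{Ne1}. For localizing tensor ideals it was proved by noetherian induction in \cite[Theorem~3.6]{BIKg}. Stevenson \cite{St1,St2} proved it for tensor triangulated categories with noetherian Balmer spectrum and a monoidal model, using transfinite homotopy colimits. Barthel, Heard, and Sanders \cite[Theorem~3.22]{BHS} removed the need for a model in that setting. A version for small categories is in \cite{BIKt}, and recent accounts are \cite{Kr2,St3}. Our argument requires no tensor product, no model, and no bound on dimension. In this generality part (2) appears to be new.

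The choice of a maximal ideal in the second step is a form of the noetherian induction used in the earlier work. The relation between central localization and cones of central elements is also known; see \cite[Theorem~3.3.7]{HPS}, \cite[Theorem~3.6]{Ba}, and \cite[\S3]{BIKt}. The tower in the first step is a variant of Bousfield's small object construction \cite{Bo}. What makes it useful is that only cones on $X$ itself are required, rather than cones on all compact objects. The formal passage from the local-global principle to the bijections follows \cite{BIK}.

When the conditions in part (3) hold, $\sfT$ is said to be \emph{stratified} by $R$. Sections~\ref{sec:orth}--\ref{sec:tensor} derive the other theorems announced in the introduction of \cite{BIK}, numbered 1.2--1.6 there. Section~\ref{sec:dg} gives a short proof of its stratification theorem for formal differential graded algebras. These sections play no part in the proof of Theorem~\ref{thm:main}.

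\section{Torsion, localization, and support}
\label{sec:local}

\emph{Throughout, $\sfT$ is a compactly generated triangulated category with all coproducts, and $R$ is a graded commutative noetherian ring acting on it. Elements and ideals of $R$ are homogeneous, and $R$-modules are graded.}

\medskip

The action assigns to each $r\in R$ a natural morphism $r_X\colon X\to\Si^{|r|}X$. It makes $\Hom^*_\sfT(X,Y)=\bigoplus_n\Hom_\sfT(X,\Si^nY)$ an $R$-module on which $r$ acts, up to sign, by composition with either $r_X$ or $r_Y$. We write $\kos Xr$ for a cone of $r_X$.

A subcategory is \emph{localizing} if it is full, triangulated, and closed under isomorphisms and coproducts. The smallest one containing a class $\sfC$ is $\Loc(\sfC)$. The compact objects form a subcategory $\Tc$ with $\Loc(\Tc)=\sfT$. For $C\in\Tc$ set
\[
H_C(X)=\Hom^*_\sfT(C,X)\,.
\]
These functors are homological and preserve coproducts, and together they detect zero objects and isomorphisms.

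\subsection*{Standard facts}
We use the following.
\begin{enumerate}[\quad(F1)]
\item Given a commutative square $va=bu$, there are morphisms $\cone a\to\cone b$ and $\cone u\to\cone v$ with isomorphic cones \cite[Proposition~1.1.11]{BBD}.
\item The homotopy colimit of a sequence $X_0\to X_1\to\cdots$ is the cone of the map $1-\mathrm{shift}$ on $\coprod_nX_n$. For a sequence of identity maps of $X$ it is $X$. For compact $C$ one has $H_C(\hocolim X_n)\cong\colim H_C(X_n)$. See \cite{BN} and \cite[Lemma~2.8]{Ne3}.
\item Let $\sfA,\sfB$ be localizing subcategories with $\Hom_\sfT(\sfA,\sfB)=0$. Suppose each $X$ fits in an exact triangle $X'\to X\to X''\to$ with $X'\in\sfA$ and $X''\in\sfB$. Then this triangle is unique up to unique isomorphism. The assignments $X\mapsto X'$ and $X\mapsto X''$ are exact functors, right adjoint to the inclusion of $\sfA$ and left adjoint to that of $\sfB$, respectively \cite[\S4.9]{Kr1}.
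\end{enumerate}
The functors in (F3) preserve coproducts, since a coproduct of such triangles is again one.

\subsection*{Torsion objects and local objects}
An object $X$ is \emph{$r$-torsion} if every element of every $H_C(X)$ is killed by a power of $r$. We say $r$ is \emph{invertible} on $X$ if $r_X$ is an isomorphism, that is, if $r$ acts bijectively on every $H_C(X)$. Each condition defines a localizing subcategory, and only the zero object satisfies both. The long exact sequence of the cone shows that $r^2$ kills $H_C(\kos Xr)$, so $\kos Xr$ is $r$-torsion.

For an ideal $\fa$, an object is \emph{$\fa$-torsion} if it is $r$-torsion for all $r\in\fa$; it is enough to check this on generators. For a prime $\fp$, an object is \emph{$\fp$-local} if all $r\notin\fp$ are invertible on it. Let $\gam_\fp\sfT$ be the localizing subcategory of objects that are $\fp$-local and $\fp$-torsion.

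\subsection*{Inverting elements}
Everything that follows depends on this construction.

\begin{lemma}
\label{lem:invert}
For each set $\Phi$ of elements of $R$ and each object $X$ there is an exact triangle
\[
X'\lto X\lto X''\lto
\]
such that $X'$ is in $\Loc(\kos Xr\mid r\in\Phi)$ and every $r\in\Phi$ is invertible on $X''$. In particular, $X'$ and $X''$ are in $\Loc(X)$.
\end{lemma}

\begin{proof}
Set $X_0=X$ and define $X_{n+1}$ by an exact triangle
\[
\coprod_{r\in\Phi}\Si^{-1}(\kos{X_n}r)\lto X_n\xrightarrow{\ f_n\ }X_{n+1}\lto\,,
\]
where the components of the first map come from the triangles defining the $\kos{X_n}r$. Let $X''=\hocolim X_n$.

By construction $f_n$ factors through $r_{X_n}$ for each $r\in\Phi$. So $H_C(f_n)$ kills the elements annihilated by $r$, and its image lies in $rH_C(X_{n+1})$. Hence $r$ is injective and surjective on $\colim H_C(X_n)\cong H_C(X'')$. Thus $r$ is invertible on $X''$.

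Call a morphism \emph{good} if its cone is in $\Loc(\kos Xr\mid r\in\Phi)$. By the octahedral axiom, if two of $f$, $g$, $gf$ are good, so is the third. We claim that each composite $u_n\colon X\to X_n$ is good. This is clear for $n=0$. If $u_n$ is good, the equality $r_{X_n}u_n=(\Si^{|r|}u_n)r_X$ shows that $r_{X_n}$ is good for all $r\in\Phi$. Then $f_n$ is good, and so is $u_{n+1}=f_nu_n$.

The map $\coprod u_n\colon\coprod X\to\coprod X_n$ is therefore good, and it commutes with $1-\mathrm{shift}$. By (F1) and (F2) there is a good morphism $X\to X''$. Complete it to a triangle.
\end{proof}

\subsection*{The functors $\gam_\fp$}
Suppose $\Phi$ is multiplicatively closed. Let $\sfA$ consist of the objects with $H_C(X)[\Phi^{-1}]=0$ for all compact $C$, and $\sfB$ of those on which all $r\in\Phi$ are invertible. These subcategories are localizing, and $\sfA\cap\sfB=0$. In the triangle of the lemma, $X'\in\sfA$ and $X''\in\sfB$.

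If $X$ is in $\sfA$, then $X''\in\sfA\cap\sfB=0$, so $X$ is in $\Loc(\kos Xr\mid r\in\Phi)$. For $Y\in\sfB$ and $r\in\Phi$ one has $\Hom^*_\sfT(\kos Xr,Y)=0$, because $r$ is bijective on $\Hom^*_\sfT(X,Y)$. Hence $\Hom_\sfT(\sfA,\sfB)=0$. By (F3), the lemma defines exact functors
\[
\gam_\Phi X=X'\qquad\text{and}\qquad L_\Phi X=X''
\]
that preserve coproducts, and $\Ker L_\Phi=\sfA$.

Write $\gam_r$ for $\gam_\Phi$ when $\Phi$ consists of the powers of $r$, and $X_\fp$ for $L_\Phi X$ when $\Phi=R\setminus\fp$. For a prime $\fp=(r_1,\dots,r_n)$ set
\[
\gam_{\mcV(\fp)}=\gam_{r_1}\cdots\gam_{r_n}\qquad\text{and}\qquad
\gam_\fp X=\gam_{\mcV(\fp)}(X_\fp)\,,
\]
where $\mcV(\fp)$ is the set of primes containing $\fp$. The object $\gam_{\mcV(\fp)}Y$ lies in $\Loc(\gam_{r_i}\cdots\gam_{r_n}Y)$ for each $i$, so it is $\fp$-torsion. For $\fp$-torsion $W$, its map to $Y$ induces a bijection on $\Hom_\sfT(W,-)$, as this is true of each factor $\gam_{r_i}$. So $\gam_{\mcV(\fp)}$ is right adjoint to the inclusion of the $\fp$-torsion objects. Also, $X\mapsto X_\fp$ is the localization functor whose kernel is defined by the vanishing of all $H_C(X)_\fp$. These properties characterize the functors used in \cite{BIKs,BIK}, so $\gam_\fp$ is the functor considered there.

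\begin{lemma}
\label{lem:gamma}
The functor $\gam_\fp$ is exact and preserves coproducts. Moreover:
\begin{enumerate}[\quad\rm(1)]
\item $\gam_\fp X$ is in $\Loc(X)\cap\gam_\fp\sfT$ for every $X$;
\item if $X\in\gam_\fp\sfT$, then $\gam_\fp X\cong X$ and $\gam_\fq X=0$ for $\fq\ne\fp$;
\item if $X\in\Loc(\sfC)$, then $\gam_\fp X\in\Loc(\gam_\fp\sfC)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds for each factor of $\gam_\fp$, and it implies (3). The object $\gam_\fp X$ is $\fp$-torsion and lies in $\Loc(X_\fp)\subseteq\Loc(X)$, which gives (1). For (2), each factor of $\gam_\fp$ fixes $X$. By (1), the object $\gam_\fq X$ is in both $\gam_\fp\sfT$ and $\gam_\fq\sfT$. Take $r$ in exactly one of $\fp$ and $\fq$. Then $\gam_\fq X$ is $r$-torsion and $r$ is invertible on it, so it is zero.
\end{proof}

\subsection*{Support}
Set $\supp_RX=\{\fp\in\Spec R\mid\gam_\fp X\ne0\}$. The support of a class of objects is the union of the supports of its members. Part (3) of the lemma gives $\supp_R\Loc(\sfC)=\supp_R\sfC$.

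\section{The local-global principle}

The next result says that the subcategories $\gam_\fp\sfT$ distinguish localizing subcategories. Its proof uses only Lemma~\ref{lem:invert}.

\begin{proposition}
\label{prop:key}
If $\sfS\subsetneq\sfU$ are localizing subcategories of $\sfT$, then for some prime $\fp$ there is an object of $\gam_\fp\sfT$ in $\sfU\setminus\sfS$.
\end{proposition}

\begin{proof}
Consider the ideals $\fa$ for which $\sfU\setminus\sfS$ contains an $\fa$-torsion object. The zero ideal is one. As $R$ is noetherian, there is a maximal one, say $\fp$. Let $X$ be a $\fp$-torsion object in $\sfU\setminus\sfS$.

For $r\notin\fp$ the object $\kos Xr$ is in $\sfU$ and is $(\fp+(r))$-torsion, so it is in $\sfS$ by maximality. Apply Lemma~\ref{lem:invert} to $X$ and $\Phi=R\setminus\fp$. Then $X'$ is in $\sfS$, so $X''$ is not. Being in $\Loc(X)$, the object $X''$ is $\fp$-torsion and belongs to $\sfU$.

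Since $X''\ne0$, the elements invertible on $X''$ are exactly those outside $\fp$. They include $1$ and are closed under products. So $\fp$ is prime and $X''$ is in $\gam_\fp\sfT$.
\end{proof}

\subsection*{Classifying localizing subcategories}
For a localizing subcategory $\sfS$ of $\sfT$, and for a family of localizing subcategories $\sfS(\fp)\subseteq\gam_\fp\sfT$ indexed by $\Spec R$, set
\[
\sigma(\sfS)=(\sfS\cap\gam_\fp\sfT)_\fp\qquad\text{and}\qquad
\tau\big((\sfS(\fp))_\fp\big)=\Loc\Big(\bigcup_\fp\sfS(\fp)\Big)\,.
\]

\begin{theorem}
\label{thm:lg}
The maps $\sigma$ and $\tau$ are mutually inverse, and each object $X$ satisfies
\[
\Loc(X)=\Loc(\gam_\fp X\mid\fp\in\Spec R)\,.
\]
In particular, $X=0$ when $\supp_RX$ is empty.
\end{theorem}

\begin{proof}
The subcategory $\tau\sigma(\sfS)$ is contained in $\sfS$ and contains each $\sfS\cap\gam_\fp\sfT$. By Proposition~\ref{prop:key} it equals $\sfS$.

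If $Y$ is in $\gam_\fp\sfT\cap\Loc(\bigcup_\fq\sfS(\fq))$, then Lemma~\ref{lem:gamma} gives
\[
Y\cong\gam_\fp Y\in\Loc\Big(\bigcup_\fq\gam_\fp\sfS(\fq)\Big)=\sfS(\fp)\,.
\]
So $\sigma\tau$ is the identity too.

Finally, by the same lemma $\Loc(X)\cap\gam_\fp\sfT=\Loc(\gam_\fp X)$. The displayed equality in the statement is therefore $\Loc(X)=\tau\sigma(\Loc(X))$.
\end{proof}

\section{Stratification}

A nonzero localizing subcategory is \emph{minimal} if its only localizing subcategories are zero and itself. In \cite{BIK}, the category $\sfT$ is called \emph{stratified} by $R$ when the local-global principle holds and each $\gam_\fp\sfT$ is zero or minimal. By Theorem~\ref{thm:lg} the first requirement can be dropped.

\begin{theorem}
\label{thm:strat}
The category $\sfT$ is stratified by $R$ if and only if the map
\[
\supp_R\colon\{\text{localizing subcategories of $\sfT$}\}\lto\{\text{subsets of $\supp_R\sfT$}\}
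\]
is injective. It is then bijective, with inverse $\mcU\mapsto\{X\in\sfT\mid\supp_RX\subseteq\mcU\}$. Both maps preserve inclusions.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gamma}, a prime $\fp$ is in $\supp_R\sfS$ exactly when $\sfS\cap\gam_\fp\sfT\ne0$. So the bijection $\sigma$ identifies $\supp_R$ with the map
\[
(\sfS(\fp))_\fp\longmapsto\{\fp\mid\sfS(\fp)\ne0\}\,.
\]
This map is onto the subsets of $\supp_R\sfT$. It is injective exactly when each $\gam_\fp\sfT$ is zero or minimal. For $\mcU\subseteq\supp_R\sfT$, the objects supported in $\mcU$ form a localizing subcategory containing $\gam_\fp\sfT$ for each $\fp\in\mcU$. Its support is thus $\mcU$, which identifies the inverse. The last assertion is clear.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Orthogonality}
\label{sec:orth}

The category $\sfT$ is \emph{noetherian} if the $R$-module $\Hom^*_\sfT(C,D)$ is finitely generated for all compact $C,D$; it is enough to require this when $C=D$. For a module $M$ set $\Supp_RM=\{\fp\mid M_\fp\ne0\}$. When $M$ is finitely generated this set is closed, and it is the one denoted $\supp_RM$ in \cite{BIK}.

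\begin{lemma}
\label{lem:compact}
If $\sfT$ is noetherian and $C$ is compact, then $\supp_RC=\Supp_R\End^*_\sfT(C)$. For each $\fp$ in this set there is a compact object $K$ with $\fp\in\supp_RK\subseteq\mcV(\fp)$.
\end{lemma}

\begin{proof}
If $\End^*_\sfT(C)_\fp=0$, then some $s\notin\fp$ has $s_C=0$. So $C_\fp=0$ and $\gam_\fp C=0$.

Now suppose $H_C(C)_\fp\ne0$. Write $\fp=(r_1,\dots,r_n)$, set $K_0=C$ and $K_i=\kos{K_{i-1}}{r_i}$, and let $K=K_n$. This object is compact, $\fp$-torsion, and in $\Loc(C)$. A shift of $H_C(K_{i-1})/r_iH_C(K_{i-1})$ embeds in $H_C(K_i)$, so Nakayama's lemma and induction give $H_C(K)_\fp\ne0$. Hence $K_\fp\ne0$. As $K_\fp$ is $\fp$-torsion, it is isomorphic to $\gam_\fp K$. Thus $\fp\in\supp_RK\subseteq\supp_RC$. Each $\gam_\fq K$ is $\fp$-torsion and $\fq$-local, so it vanishes unless $\fq\supseteq\fp$.
\end{proof}

The next result is \cite[Theorem~1.3]{BIK}.

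\begin{theorem}
\label{thm:hom}
Let $\sfT$ be noetherian and stratified by $R$. All compact objects $C,D$ satisfy
\[
\Supp_R\Hom^*_\sfT(C,D)=\supp_RC\cap\supp_RD\,.
\]
If $R$ vanishes in negative degrees, then $\Hom^*_\sfT(C,D)$ vanishes in all large degrees if and only if $\Hom^*_\sfT(D,C)$ does.
\end{theorem}

\begin{proof}
The ring $R$ acts on $\Hom^*_\sfT(C,D)$ through either endomorphism ring, so Lemma~\ref{lem:compact} gives the inclusion $\subseteq$.

Suppose $\fp\in\supp_RD$ and $H_C(D)_\fp=0$. By minimality, $\gam_\fp C$ is in $\Loc(\gam_\fp D)\subseteq\Loc(D)$. Hence $H_C(\gam_\fp C)=H_C(\gam_\fp C)_\fp=0$. So $\Hom^*_\sfT(-,\gam_\fp C)$ vanishes on $\Loc(C)$, which contains $\gam_\fp C$. Thus $\gam_\fp C=0$, and this proves the other inclusion.

If $R$ vanishes in negative degrees, a finitely generated module vanishes in large degrees exactly when a power of $R^{\geq1}$ kills it. This holds exactly when all primes in its support contain $R^{\geq1}$. The last assertion follows, since the formula is symmetric in $C$ and $D$.
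\end{proof}

\begin{remark}
Theorem~5.1 in the arXiv version of \cite{BIK} asserts a similar formula for an arbitrary second argument, with the specialization closures of the two supports on the right. That statement needs correction. In $\sfD(\mathbb Z)$ one has $\Hom^*(\mathbb Z/2,\mathbb Q)=0$, although both closures contain $(2)$. The case of compact objects is not affected.
\end{remark}

Let ${}^\perp\sfS$ be the localizing subcategory of objects $X$ with $\Hom^*_\sfT(X,\sfS)=0$. The following is \cite[Theorem~1.5]{BIK}. As in that paper, the proof uses objects obtained from injective modules by Brown representability.

\begin{theorem}
\label{thm:perp}
Let $\sfT$ be noetherian and stratified by $R$. Each localizing subcategory $\sfS$ satisfies
\[
\supp_R({}^\perp\sfS)=\{\fp\in\supp_R\sfT\mid\mcV(\fp)\cap\supp_R\sfS=\emptyset\}\,.
\]
\end{theorem}

\begin{proof}
Let $W$ be a nonzero object of $\gam_\fp\sfT$. It suffices to show that $W\in{}^\perp\sfS$ if and only if $\mcV(\fp)\cap\supp_R\sfS$ is empty.

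Suppose the intersection is empty. For $Y\in\sfS$, the object $\gam_{\mcV(\fp)}Y$ is $\fp$-torsion and in $\sfS$. Its support is thus empty, so it is zero. By adjunction $\Hom^*_\sfT(W,Y)=0$.

Suppose instead that the intersection contains $\fq$, so that $\gam_\fq\sfT\subseteq\sfS$. Let $E$ be the injective hull of $R/\fq$; it is $\fq$-local and $\fq$-torsion \cite[\S2]{BIKs}. Choose a compact $C$ and a nonzero homogeneous element of $H_C(W)$. Its annihilator lies in $\fp$, hence in $\fq$, so $\Hom^*_R(H_C(W),E)\ne0$.

Every cohomological functor on $\sfT$ taking coproducts to products is representable \cite[Theorem~3.1]{Ne3}. So there is an object $Y$ with
\[
\Hom^*_\sfT(-,Y)\cong\Hom^*_R(H_C(-),E)\,.
\]
For compact $D$ the module $H_C(D)$ is finitely generated, so $H_D(Y)$ is $\fq$-local and $\fq$-torsion. Thus $Y\in\gam_\fq\sfT\subseteq\sfS$, and $\Hom^*_\sfT(W,Y)\ne0$.
\end{proof}

\section{Thick and smashing subcategories}

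A set of primes is \emph{specialization closed} if it contains $\mcV(\fp)$ whenever it contains $\fp$. The first result of this section is \cite[Theorem~1.2]{BIK}; the deduction follows Neeman \cite[\S3]{Ne1}.

\begin{theorem}
\label{thm:thick}
Let $\sfT$ be noetherian and stratified by $R$. Then $\supp_R$ is a bijection from the thick subcategories of $\Tc$ to the specialization closed subsets of $\supp_R\sfT$. Its inverse sends $\mcV$ to $\Tc_\mcV=\{C\in\Tc\mid\supp_RC\subseteq\mcV\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:compact}, the support of any class of compact objects is specialization closed. As $\supp_R\sfT=\supp_R\Tc$, the same lemma shows that $\Tc_\mcV$ has support $\mcV$ for each specialization closed $\mcV\subseteq\supp_R\sfT$.

Let $\sfC\subseteq\Tc$ be thick with support $\mcV$. Theorem~\ref{thm:strat} gives $\Tc_\mcV=\Loc(\sfC)\cap\Tc$. In any compactly generated category, $\Loc(\sfC)\cap\Tc=\sfC$ for thick $\sfC\subseteq\Tc$; see \cite[Lemma~2.2]{Ne2}.
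\end{proof}

The telescope conjecture, \cite[Theorem~1.4]{BIK}, now follows from the description of left orthogonals.

\begin{theorem}
Let $\sfT$ be noetherian and stratified by $R$. If a localization functor $L\colon\sfT\to\sfT$ preserves coproducts, then $\Ker L$ is generated by compact objects of $\sfT$.
\end{theorem}

\begin{proof}
The subcategory $\Im L$ is localizing and $\Ker L={}^\perp(\Im L)$. By Theorem~\ref{thm:perp}, the support $\mcV$ of $\Ker L$ is specialization closed. Then $\Ker L$ and $\Loc(\Tc_\mcV)$ have the same support, by Theorem~\ref{thm:thick}, so they are equal.
\end{proof}

\section{Tensor products}
\label{sec:tensor}

Suppose $\sfT$ has a symmetric monoidal structure $(\otimes,\one)$ that is exact and preserves coproducts in each variable. Suppose also that the action is \emph{canonical}, that is, induced by a homomorphism $R\to\End^*_\sfT(\one)$.

Then $r_X\otimes Y$ is identified with $r_{X\otimes Y}$, up to sign. So $-\otimes Y$ takes a triangle for $X$ as in Lemma~\ref{lem:invert} to one for $X\otimes Y$. By uniqueness, $\gam_\Phi$ and $L_\Phi$ commute with $-\otimes Y$ up to isomorphism. Therefore
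\begin{equation}
\label{eq:tensor}
\gam_\fp X\otimes Y\cong\gam_\fp(X\otimes Y)\cong X\otimes\gam_\fp Y\,.
\end{equation}
In particular $\gam_\fp\sfT$ is a tensor ideal. The next result is \cite[Theorem~1.6]{BIK}, whose hypothesis is stratification in the tensor sense. Given \eqref{eq:tensor}, the argument is the one used there.

\begin{theorem}
If no $\gam_\fp\sfT$ has a nonzero proper localizing subcategory that is a tensor ideal of $\sfT$, then all objects $X,Y$ satisfy
\[
\supp_R(X\otimes Y)=\supp_RX\cap\supp_RY\,.
\]
\end{theorem}

\begin{proof}
The inclusion $\subseteq$ follows from \eqref{eq:tensor}. Suppose $\gam_\fp X\ne0$ and $\gam_\fp(X\otimes Y)=0$. The objects $W\in\gam_\fp\sfT$ with $W\otimes Y=0$ form a localizing tensor ideal containing $\gam_\fp X$. This ideal then contains $\gam_\fp\one$, so $\gam_\fp Y\cong\gam_\fp\one\otimes Y=0$.
\end{proof}

\section{Formal dg algebras}
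\label{sec:dg}

A differential graded (dg) algebra $A$ is \emph{formal} if a chain of quasi-isomorphisms links it to $H^*A$, viewed as a dg algebra with zero differential. The method of Proposition~\ref{prop:key} also gives \cite[Theorem~8.1]{BIK}. The last paragraph of the proof is Neeman's argument for rings \cite[\S2]{Ne1}.

\begin{theorem}
Let $A$ be a formal, graded commutative dg algebra such that $R=H^*A$ is noetherian. Then the canonical action of $R$ stratifies the derived category $\sfD(A)$.
\end{theorem}

\begin{proof}
As $A$ is a compact generator, $\gam_\fp\sfD(A)$ consists of the dg modules whose cohomology is $\fp$-local and $\fp$-torsion. Restriction along a quasi-isomorphism of dg algebras is an equivalence of derived categories \cite[\S6.1]{Ke} and preserves cohomology, so it matches these subcategories. We may thus assume $A=R$.

Set $\sfD=\sfD(R)$ and view graded modules as dg modules with zero differential. The graded field $k(\fp)=(R/\fp)_\fp$ is in $\gam_\fp\sfD$. We claim that $\sfS=\Loc(k(\fp)\mid\fp\in\Spec R)$ is all of $\sfD$.

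If not, then $R\notin\sfS$, so there is an ideal $\fp$ maximal with $R/\fp\notin\sfS$. It is proper. For $r\notin\fp$ there is an exact sequence
\[
0\lto\big(R/(\fp:r)\big)[-|r|]\lto R/\fp\lto R/(\fp+(r))\lto0
\]
whose last term is in $\sfS$. The first term is therefore not in $\sfS$, so $(\fp:r)=\fp$. Thus $\fp$ is prime, and $\kos{(R/\fp)}r$ is a shift of $R/(\fp+(r))$, which is in $\sfS$. With $\Phi=R\setminus\fp$, Lemma~\ref{lem:invert} gives $\gam_\Phi(R/\fp)\in\sfS$. Also $L_\Phi(R/\fp)\cong k(\fp)$, because $k(\fp)$ is $\fp$-local and the cokernel of $R/\fp\to k(\fp)$ vanishes on localizing at $\fp$. Hence $R/\fp\in\sfS$, a contradiction.

The claim and Lemma~\ref{lem:gamma} give $\gam_\fp\sfD=\Loc(k(\fp))$. Let $M\in\gam_\fp\sfD$ be nonzero. Since $R\in\sfS$, some $k(\fq)\lotimes_RM$ is nonzero. This object is in $\Loc(M)$, because $k(\fq)\in\Loc(R)$. Being a dg module over a graded field, it is a coproduct of shifts of $k(\fq)$. Localizing subcategories are closed under summands \cite[Remark~1.4]{BN}, so $k(\fq)\in\Loc(M)\subseteq\gam_\fp\sfD$. Thus $\fq=\fp$ and $\Loc(M)=\gam_\fp\sfD$.
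\end{proof}

\end{document}
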